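\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Fo{F^\circ}
\newcommand\lo{\lambda^\circ}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\dK{\delta\!K}
\newcommand\C{\mathbb{C}}
\newcommand{\term}[1]{\textbf{#1}}

\title{Spectral shift and lateral perturbation via completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Berkolaiko and Kuchment proved that a simple eigenvalue of
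  $S+K^*\Omega K$, viewed as a function of $K$, is stationary at any
  $K_0$ that annihilates the eigenfunction, and that the Morse index
  there is the spectral shift plus the Morse index of $\Omega$.  We
  derive the general form of their theorem from one identity, obtained
  by completing a square.  Evaluated at one pair of vectors, the
  identity gives the Hessian.  Read as a change of variables, it gives
  the Morse index and the nullity.
\end{abstract}

\maketitle

\section*{Introduction}

A perturbation that vanishes on an eigenfunction $f$ leaves the
corresponding eigenvalue $\lo$ in place, but it may push other
eigenvalues past $\lo$.  Their net number is the \term{spectral
  shift}.  Berkolaiko and Kuchment \cite{BK} found that this global
quantity can be measured locally.  Write the perturbed operator as
$H_0=S+K_0^*\Omega K_0$ and move $K_0$ ``laterally,'' so that it no
longer annihilates $f$.  The eigenvalue then changes only to second
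order, and the Morse index of its Hessian determines the spectral
shift.  One consequence is the magnetic--nodal theorem on graphs
\cite{Ber,CdV}.

The proof in \cite{BK} first extends Haynsworth's inertia formula
\cite{Hay} to unbounded operators and generalized inverses.  Two
applications of the formula and a resolvent identity give a scalar
equation for the eigenvalue, from which the Hessian is extracted; a
third application gives its indices.  A shorter route was taken, for
the Floquet matrices of certain periodic graphs, by Berkolaiko,
Canzani, Cox and Marzuola \cite{BCCM}.  It still has two independent
ingredients: the second-order perturbation formula for the Hessian,
and a generalized Haynsworth formula for the index.  Related inertia
computations for matrices appear in \cite[Sec.~7]{ABG} and \cite{BBG}.

Here both tasks are done by the elementary identity of
Lemma~\ref{L:square}.  For $H(K)=S+K^*\Omega K$ and $\dK=K-K_0$, the
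identity says that
\begin{equation}
  \label{eq:intro}
  H(K)-\lo=(I+G\,\dK)^*(H_0-\lo)(I+G\,\dK)+\dK^*Q\,\dK,
\end{equation}
with bounded operators $G$ and $Q$ independent of $K$.  For small
$\dK$ the first term is congruent to $H_0-\lo$, so it keeps the
eigenvalue zero exactly.  The second term is already quadratic in
$\dK$, so the Hessian can be read from it.  No formula for a
derivative of an eigenvalue or eigenvector is needed, and no theorem
on Schur complements.  The argument rests on the spectral theorem and
on the Riesz projector that defines the eigenvalue branch.

The algebra behind Lemma~\ref{L:square} is classical.  It is the block
elimination that proves Haynsworth's formula, and the index relation
it yields is a form of the Birman--Schwinger principle; see \cite{Pus}
and the discussion in \cite{BK}.  Treating the vector and the
parameters as joint variables of a quadratic form goes back, in this
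subject, to \cite{Ber}.  The closest idea for the Hessian is due to
Colin de Verdi\`ere \cite{CdV}, who chooses a magnetic gauge in which
the eigenvector does not move to first order; the factor $I+G\,\dK$
plays a similar role.  The step we have not seen elsewhere is the use
of the same elimination to obtain \eqref{eq:intro} and the exact
formula \eqref{eq:exact} for the eigenvalue.

\section{The result in a simplified form}
\label{S:simple}

Throughout, $\cH$ and $\cK$ are separable complex Hilbert spaces,
inner products are linear in the second argument, and dimensions are
complex unless stated otherwise.  We write $\cC$ for the space of
compact operators $\cH\to\cK$ with the operator norm.  A unit vector
$f\in\cH$ determines the subspaces
\begin{equation*}
  F=\{\langle f,\cdot\rangle\psi : \psi\in\cK\},
  \qquad
  \Fo=\{K\in\cC : Kf=0\}.
\end{equation*}
The map $K\mapsto Kf$ has kernel $\Fo$ and takes $F$ isometrically
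onto $\cK$.  Hence $\cC=F\oplus\Fo$, and we identify $F$ with $\cK$.

In its simplest case, the theorem reads as follows.  Let $S$ be
self-adjoint and bounded below, let $Sf=\lo f$ with $\lo$ below the
essential spectrum, and let $K_0\in\Fo$.  Suppose $\lo$ is simple for
both $S$ and $S+K_0^*K_0$.  Then its continuation as an eigenvalue of
$S+K^*K$ is stationary at $K_0$.  The Hessian depends only on the
$F$-component of $K-K_0$, and its Morse index on $F$ is the number of
eigenvalues below $\lo$ that are lost in passing from $S$ to
$S+K_0^*K_0$.  This is the case $\Omega=I$, $m=1$ of
Theorem~\ref{T:main}.

\section{Morse indices and completing the square}

\subsection{Morse indices}

\begin{definition}
  For a self-adjoint operator $A$ with spectral measure $E$, the
  \term{Morse index} is $i_-(A)=\dim\Ran E_{(-\infty,0)}$ and the
  \term{nullity} is $i_0(A)=\dim\Ker A$.
\end{definition}

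Both indices take values in $\{0,1,\dots,\infty\}$ and add over
orthogonal sums of operators.  We recall Sylvester's law of inertia,
with its standard proof.

\begin{lemma}
  \label{L:inertia}
  If a linear bijection between the domains of two self-adjoint
  operators carries the sesquilinear form of one to that of the other,
  then the operators have the same $i_-$ and the same $i_0$.
\end{lemma}

\begin{proof}
  It suffices to express the indices of $A$ through the form
  $\langle x,Ay\rangle$ on $\Dom A$.  Since the domain is dense,
  $\Ker A$ consists of those $y$ for which $\langle x,Ay\rangle=0$ for
  all $x\in\Dom A$.  Next, $i_-(A)$ is the supremum of the dimensions
  of the subspaces of $\Dom A$ on which the form is negative definite.
  Indeed, $E_{(-\infty,0)}$ is injective on any such subspace, while
  the spaces $\Ran E_{(-n,0)}$ are of this kind and their dimensions
  tend to $i_-(A)$.
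\end{proof}

\subsection{Completing the square}

\begin{lemma}
  \label{L:square}
  Let $S$ be self-adjoint in $\cH$ with domain $\cD$, let $\Omega$ be
  bounded and self-adjoint on $\cK$, and let $H_0=S+K_0^*\Omega K_0$
  with $K_0:\cH\to\cK$ bounded.  Suppose a linear map $G:\cK\to\cD$
  satisfies $H_0G=K_0^*\Omega$, and put $Q=\Omega-\Omega K_0G$.  Then,
  for all $x,y\in\cD$ and $\xi,\eta\in\cK$,
  \begin{equation}
    \label{eq:square}
    \langle x,Sy\rangle
    +\big\langle K_0x+\xi,\,\Omega(K_0y+\eta)\big\rangle
    =\big\langle x+G\xi,\,H_0(y+G\eta)\big\rangle
    +\langle\xi,Q\eta\rangle.
  \end{equation}
\end{lemma}

\begin{proof}
  Both sides expand to
  \begin{equation*}
    \langle x,H_0y\rangle+\langle x,K_0^*\Omega\eta\rangle
    +\langle\xi,\Omega K_0y\rangle+\langle\xi,\Omega\eta\rangle.
  \end{equation*}
  On the right, use $H_0G\eta=K_0^*\Omega\eta$, and also
  $\langle G\xi,H_0w\rangle=\langle H_0G\xi,w\rangle
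  =\langle\xi,\Omega K_0w\rangle$ with $w=y+G\eta$.
\end{proof}

\section{The main result}

We adopt the hypotheses of \cite[Sec.~3]{BK}.  The operator $S$ is
self-adjoint and bounded below, with domain $\cD\subset\cH$.  The
operator $\Omega$ on $\cK$ is bounded, self-adjoint and invertible,
with $i_-(\Omega)<\infty$.  The operators
\begin{equation*}
  H(K)=S+K^*\Omega K,\qquad K\in\cC,
\end{equation*}
are all self-adjoint on $\cD$.  We fix $K_0\in\cC$ and a simple
isolated eigenvalue $\lo$ of $H_0=H(K_0)$, with unit eigenvector $f$,
such that
\begin{equation*}
  K_0f=0,\qquad i_-(H_0-\lo)<\infty.
\end{equation*}
The \term{spectral shift} and the multiplicity of $\lo$ for $S$ are
\begin{equation*}
  \sigma=i_-(S-\lo)-i_-(H_0-\lo),\qquad m=i_0(S-\lo).
\end{equation*}

Let $(H_0-\lo)^+$ be the operator that inverts $H_0-\lo$ on $f^\perp$
and vanishes on $f$.  As $\lo$ is simple and isolated, this operator
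is bounded and self-adjoint, with range in $\cD$.
Define\footnote{Any generalized inverse of $H_0-\lo$ gives the same
  $Q$.  On $\Ran K_0^*\subset f^\perp=\Ran(H_0-\lo)$, the values of
  two such inverses differ by multiples of $f$, which $K_0$
  annihilates.}
\begin{equation}
  \label{eq:Q}
  Q=\Omega-\Omega K_0(H_0-\lo)^+K_0^*\Omega.
\end{equation}

The eigenvalue is continued in the usual way \cite[Ch.~VII]{Kato}.
Write $\dK=K-K_0$, so that $\|H(K)-H_0\|=O(\|\dK\|)$.  By the Neumann
series, the spectral projector
$P(K)=\frac1{2\pi i}\oint(z-H(K))^{-1}dz$, taken over a small circle
around $\lo$, is real analytic near $K_0$.  In particular, it keeps
rank one.  Thus
\begin{equation}
  \label{eq:u}
  u:=P(K)f=f+O(\|\dK\|)
\end{equation}
is an eigenvector of $H(K)$, and its eigenvalue $\Lambda(K)$ is the
real analytic continuation of $\lo$.  We call $K_0$ a \term{critical
  point} if the Taylor expansion of $\Lambda$ in $\dK$ has no linear
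term.  The quadratic term, denoted $A_2(\dK)$, is the \term{Hessian}.

\begin{theorem}[Berkolaiko--Kuchment \cite{BK}, general form]
  \label{T:main}
  Under the above hypotheses,
  \begin{equation}
    \label{eq:expansion}
    \Lambda(K)=\lo+\langle\dK f,\,Q\,\dK f\rangle+O(\|\dK\|^3),
  \end{equation}
  and the following statements hold.
  \begin{enumerate}
  \item \label{i:crit} $K_0$ is a critical point of $\Lambda$.
  \item \label{i:red} $A_2(X+Y)=A_2(X)$ for $X\in F$ and $Y\in\Fo$;
    in particular, $A_2$ vanishes on $\Fo$.  The restriction $A_2|_F$
    is a quadratic form.
  \item \label{i:index} $i_-(A_2|_F)=\sigma+i_-(\Omega)$, which equals
    $\sigma$ when $\Omega$ is positive.
  \item \label{i:null} $i_0(A_2|_F)=m-1$, so $A_2|_F$ is
    non-degenerate when $\lo$ is simple for $S$.
  \item \label{i:op} $A_2|_F$ is the form of the operator $Q$, which
    is bounded and self-adjoint, with $Q-\Omega$ compact.
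  \end{enumerate}
\end{theorem}

\begin{remark}
  The proofs of \eqref{eq:expansion} and of \eqref{eq:count} below
  apply to any self-adjoint $S$, bounded self-adjoint $\Omega$ and
  bounded $K_0$, $K$, provided $\lo$ is a simple isolated eigenvalue
  of $H_0$ and $K_0f=0$.  For instance, if $\Omega$ is not invertible,
  the only change in the theorem is that the nullity becomes
  $m-1+i_0(\Omega)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Replacing $S$ by $S-\lo$, we assume $\lo=0$.  The operator
  $G=H_0^+K_0^*\Omega$ is bounded and has range in $\cD$.  Since
  $K_0f=0$, we have $\Ran K_0^*\subset f^\perp$, and therefore
  $H_0G=K_0^*\Omega$.  So \eqref{eq:square} holds with the operator
  $Q$ of \eqref{eq:Q}.

  \smallskip
  \emph{The Hessian.}  For small $\dK$, let $u$ be the eigenvector
  \eqref{eq:u} and let
  \begin{equation*}
    v=(I+G\,\dK)^{-1}f=f+O(\|\dK\|).
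  \end{equation*}
  Note that $v=f-G\,\dK v\in\cD$.  Substitute $(x,\xi)=(u,\dK u)$ and
  $(y,\eta)=(v,\dK v)$ in \eqref{eq:square}.  The left side becomes
  $\langle u,H(K)v\rangle=\Lambda(K)\langle u,v\rangle$.  The first
  term on the right vanishes, because $y+G\eta=f$ and $H_0f=0$.  Hence
  \begin{equation}
    \label{eq:exact}
    \Lambda(K)\,\langle u,v\rangle=\langle\dK u,\,Q\,\dK v\rangle.
  \end{equation}
  As $u$ and $v$ are both $f+O(\|\dK\|)$, this gives
  \eqref{eq:expansion}.  There is no linear term, and
  $A_2(\dK)=\langle\dK f,Q\,\dK f\rangle$ depends only on $\dK f$.
  By \eqref{eq:Q}, $Q$ is bounded and self-adjoint, and $Q-\Omega$ is
  compact because $K_0$ is.  Parts (\ref{i:crit}), (\ref{i:red}) and
  (\ref{i:op}) follow.

  \smallskip
  \emph{The indices.}  The two changes of variables in
  \eqref{eq:square},
  \begin{equation*}
    (x,\xi)\mapsto(x,\,K_0x+\xi)
    \qquad\text{and}\qquad
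    (x,\xi)\mapsto(x+G\xi,\,\xi),
  \end{equation*}
  are linear bijections of $\cD\times\cK$; they are inverted by
  changing the signs of $K_0$ and $G$.  Thus Lemma~\ref{L:inertia}
  applies to the self-adjoint operators $S\oplus\Omega$ and
  $H_0\oplus Q$, and gives
  \begin{equation}
    \label{eq:count}
    i_\bullet(S)+i_\bullet(\Omega)=i_\bullet(H_0)+i_\bullet(Q),
    \qquad \bullet\in\{-,0\}.
  \end{equation}
  Since $i_-(H_0)<\infty$, $i_0(H_0)=1$ and $i_0(\Omega)=0$, these are
  parts (\ref{i:index}) and (\ref{i:null}).
\end{proof}

\subsection{Restricted variation}

The versions of the theorem for submanifolds, also given in \cite{BK},
follow at once.  Let $\cN\subset\cC$ be a real $C^2$ Banach
submanifold through $K_0$, with tangent space $T$ at that point.
Parametrize it locally by $K=K_0+X+O(\|X\|^2)$, $X\in T$.  Then
\eqref{eq:expansion} reads
\begin{equation*}
  \Lambda(K)=\lo+\langle Xf,QXf\rangle+O(\|X\|^3),
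\end{equation*}
so $K_0$ is critical for $\Lambda|_\cN$.  If $X\mapsto Xf$ maps $T$
onto $\cK$, it identifies $T/(T\cap\Fo)$ with the complex Hilbert
space $\cK$.  The Hessian descends to the form of $Q$ on this
quotient, and so has Morse index $\sigma+i_-(\Omega)$ and nullity
$m-1$ there.

\section{An example and an application}

\subsection{A two-dimensional example}

Take $S=\diag(0,s)$ with $s\ne-1$, $\lo=0$, $f=(1,0)^T$, $\cK=\C$,
$\Omega=1$ and $K_0=(0\ \ 1)$.  Then $H_0=\diag(0,s+1)$ and
$Q=s/(s+1)$.  This agrees with a direct computation: for
$K=(\psi\ \ 1)$ we have $\det H(K)=s|\psi|^2$, and the other
eigenvalue tends to $s+1$ as $\psi\to0$.  The Hessian is negative
exactly when $-1<s<0$, that is, when the perturbation carries the
eigenvalue $s$ across zero.  It vanishes exactly when $s=0$, that is,
when $m=2$.

\subsection{The magnetic--nodal theorem}

In \cite{BK}, the theorem of \cite{Ber,CdV} is deduced with the help
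of Fiedler's nodal count for trees.  That input can be avoided by
using the factorization over all edges found in \cite{CdV}; see also
\cite{BBG}.

Let $H$ be a real symmetric $N\times N$ matrix whose non-zero
off-diagonal entries are the edges of a connected graph.  Suppose its
$n$-th eigenvalue $\lo$ is simple, with a real unit eigenvector $f$
that vanishes nowhere.  Let $\phi$ be the number of edges with
$f_jH_{jk}f_k>0$.  Orient each edge $e=(j,k)$, assign it a real phase
$\alpha_e$, and form the Hermitian matrix $H_\alpha$ by multiplying
$H_{jk}$ by $e^{i\alpha_e}$ and $H_{kj}$ by $e^{-i\alpha_e}$.  Put
\begin{equation*}
  (K_\alpha x)_e=\frac{x_j}{f_j}-e^{i\alpha_e}\frac{x_k}{f_k},
  \qquad
  \Omega=\diag\big(-f_jH_{jk}f_k\big)_{e=(j,k)}.
\end{equation*}
Then $H_\alpha=\lo I+K_\alpha^*\Omega K_\alpha$: the off-diagonal
entries agree by inspection, and the diagonal ones because $Hf=\lo f$.
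Moreover, $K_\alpha f=-i\alpha+O(|\alpha|^2)$.

Apply Theorem~\ref{T:main} with $S=\lo I$, for which $\sigma=-(n-1)$,
$m=N$ and $i_-(\Omega)=\phi$.  We obtain
\begin{equation*}
  \lambda_n(H_\alpha)=\lo+\langle\alpha,Q\alpha\rangle+O(|\alpha|^3),
  \qquad i_-(Q)=\phi-(n-1),\qquad i_0(Q)=N-1.
\end{equation*}
The matrix $Q$ is real, so it has the same indices as a real form in
$\alpha$.  Adding $\theta_k-\theta_j$ to each $\alpha_{(j,k)}$
conjugates $H_\alpha$ by a diagonal unitary matrix.  These gauge
directions therefore lie in the kernel of the Hessian, and they fill
it, since they form a space of real dimension $N-1$.  On any
complement, such as the phases that vanish on a spanning tree,
$\alpha=0$ is thus a non-degenerate critical point whose Morse index
is the nodal surplus $\phi-(n-1)$.

\end{document}
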